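\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\FN}{\mathbb F_N}
\newcommand{\inv}{^{-1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Tbar}{\overline T}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{$\R$-trees and compact systems of partial isometries for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finitely generated group $G$ act minimally on an $\R$-tree $T$. We give a necessary and sufficient condition, involving only the elements that fix an arc, for $T$ to be dual to the system of partial isometries which the generators induce on a compact subtree of the completion of $T$. The condition holds for every $G$ if arc stabilizers are trivial, or if the action is piecewise stable with finitely generated arc stabilizers. It also holds for every small action of a group that is hyperbolic relative to virtually polycyclic subgroups. For free groups we obtain a canonical compact heart without assuming that the action is very small or has dense orbits.
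\end{abstract}

\section{Introduction}

The $\R$-tree dual to a measured foliation on a surface can be rebuilt from a transversal and finitely many holonomy maps. More generally, an action on an $\R$-tree is called \emph{geometric} if it can be rebuilt from finitely many partial isometries of a finite tree \cite{gl,lp}. These are the actions to which the Rips machine applies directly. Other actions are usually reached through an infinite sequence of geometric approximations.

Coulbois, Hilion and Lustig \cite{chl} showed that, for an important class of trees, a single system of isometries suffices if its support is allowed to be compact instead of finite. Let the free group $\FN$ act on $T$, and assume that the action is minimal, very small and has dense orbits. For every basis $\CA$ they found a compact subtree $K_\CA$ of the completion $\Tbar$, the \emph{heart}, such that the system induced on a compact subtree $K$ gives back $T$ exactly when $K\supset K_\CA$. Guirardel and Horbez \cite{gh} extended the construction to very small actions with dense orbits of a free product in which the given factors are elliptic, and identified the resulting band complex with Guirardel's core \cite{core}. This is the most general earlier result that we know.

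Both constructions start from a free splitting of the group, and both obtain compactness from the boundary map $\mathcal Q$ of Levitt and Lustig \cite{ll}. The purpose of this paper is to show that the compact description requires neither a free splitting, nor a boundary, nor dense orbits.

\smallskip

Let $S$ be a finite symmetric generating set of a group $G$ which acts on $T$, and let $K\subset\Tbar$ be a compact subtree that meets $sK$ for every $s\in S$. Take a copy of $gK$ for each $g\in G$, and glue the copies of $gK$ and $gsK$ along $gK\cap gsK$. This gives a metric space $T(K,S)$ with an equivariant map $j:T(K,S)\to\Tbar$ (see \S\ref{sec:space}). For a basis of $\FN$ it is the tree $T_{\mathcal K}$ of \cite{chl}. We call $T$ \emph{compactly geometric} if $j$ is an isometric embedding for some $K$. The image of $j$ then contains $T$.

Write $G(I)$ for the pointwise stabilizer of an arc $I$. We say that $I$ is \emph{almost stable} if the indices $[G(I'):G(I)]$ are bounded as $I'$ ranges over the subarcs of $I$. The action is \emph{small} if no $G(I)$ contains a non-abelian free group.

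\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group acting minimally by isometries on an $\R$-tree $T$. Assume one of the following:
\begin{enumerate}
\item[(A)] Every arc of $T$ is a finite union of almost stable arcs with finitely generated stabilizers.
\item[(B)] The group $G$ is hyperbolic, or hyperbolic relative to finitely many virtually polycyclic subgroups, and the action is small.
\end{enumerate}
Then for every finite symmetric generating set $S$ there is a compact subtree $K\subset\Tbar$ such that $j:T(K,S)\to\Tbar$ is an isometric embedding whose image contains $T$.
\end{thm}

Case (A) puts no restriction on $G$, which need not be finitely presented. It covers all actions with trivial arc stabilizers, or with finite arc stabilizers of bounded order. It also covers all actions that are piecewise stable in the sense of \cite{gui} and have finitely generated arc stabilizers, small or not. Its relative version (Corollary~\ref{cor:relative}) applies to the trees of \cite{gh}. Case (B) covers all small actions of hyperbolic groups and of limit groups.

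Some hypothesis is needed, even for free groups (Remark~\ref{rem:sharp}). We derive Theorem~\ref{thm:main} from the following characterization, which shows that the only obstruction lies in the arc stabilizers.

\begin{thm}\label{thm:criterion}
Let $G$, with finite symmetric generating set $S$, act minimally on an $\R$-tree $T$. Let $B\subset T$ be a finite subtree that meets $sB$ for all $s\in S$. Then $T$ is compactly geometric if and only if the following holds:
\begin{enumerate}
\item[$(*)$] For every $\epsilon>0$ there is a finite set $F\subset\{g\in G\mid B\cap gB\neq\emptyset\}$ such that, for every arc $I\subset B$, every $x\in I$ and every $h\in G(I)$, one can write $h=f_1\cdots f_m$ with $f_i\in F$ and $d(x,f_1\cdots f_iB)\le\epsilon$ for all $i$.
\end{enumerate}
This property does not depend on $S$ or $B$.
\end{thm}

For a general group there is no smallest $K$. For free groups the full statement of \cite[Theorem~1.1]{chl} survives.

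\begin{thm}\label{thm:free}
Let $\CA$ be a basis of $\FN$, $N\ge2$, and let $T$ be a non-trivial, minimal, compactly geometric $\FN$-tree, for instance a small one or one that satisfies (A). There is a canonical compact subtree $K_\CA\subset\Tbar$ such that, for every compact subtree $K\subset\Tbar$ that meets $aK$ for all $a\in\CA$,
\[
j:T(K,\CA^{\pm1})^{\min}\to T\ \text{ is an isometry}\iff K_\CA\subset K .
\]
If $T$ has dense orbits, then $K_\CA$ meets $aK_\CA$ for all $a\in\CA$, so that it is the smallest tree $K$ with this property.
\end{thm}

For very small trees with dense orbits, $K_\CA$ is therefore the heart of \cite{chl}. Our proof does not use dual laminations, and we do not extend the description of the heart by laminations in \cite[Theorem~5.4]{chl}.

\smallskip

The main tool is an inequality, proved in \S\ref{sec:defect}. If a point $x$ lies in two translates of $B$, one can try to connect them through a chain of translates that all stay close to $x$. The \emph{defect} measures how far from $x$ one may be forced to go. We show that the possible distances fill an interval. We then bound the length of this interval by a difference of volumes, plus a term that comes from arc stabilizers. The inequality is modelled on the volume bound for the bounded cancellation constant of $\FN$-trees \cite{bfh}. The counting in its proof follows the relation between cost and amenability found by Levitt \cite{levitt}; see also \cite{gab}. In \S\ref{sec:compact} we show that $T$ is compactly geometric exactly when the defect can be made arbitrarily small. The stabilizer term is estimated in \S\ref{sec:proof}, and free groups are treated in \S\ref{sec:applications}.

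\section{Systems of isometries induced by a $G$-action}\label{sec:background}

\subsection{Background on $\R$-trees}

A \emph{subtree} is a non-empty convex subset. It is \emph{finite} if it is the convex hull of finitely many points. An \emph{arc} is a non-degenerate segment. We write $D(x,r)$ for the closed ball, and $|\cdot|$ for the outer length measure on a finite tree or on $\R$. We often use \emph{Helly's property}: finitely many subtrees that intersect pairwise have a common point. The same holds for any family of compact subtrees.

A finitely generated group that acts on an $\R$-tree without a fixed point contains a hyperbolic element. The axis of such an element lies in every invariant subtree.

\smallskip

Throughout the paper, $G$ is a countable group acting minimally on an $\R$-tree $T$ which is not a point. (For a point, Theorems~\ref{thm:main} and~\ref{thm:criterion} are trivial.) We fix a symmetric generating set $S$ and a finite subtree $B\subset T$ such that
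\[
S\subset\Sigma:=\{g\in G\mid B\cap gB\ne\emptyset\}.
\]
If $S$ is finite, such a $B$ always exists. Finiteness of $S$ is not used in \S\ref{sec:background}, \S\ref{sec:defect}, \S\ref{sec:construction} or \S\ref{sec:A}.

For a symmetric set $F\subset G$, an \emph{$F$-path} is a sequence $g_0,\dots,g_m$ with $g_i\inv g_{i+1}\in F\cup\{1\}$. If $F\subset\Sigma$, the union of the $g_iB$ along an $F$-path is a subtree. Hence $T=GB$, and every arc of $T$ is covered by finitely many translates of $B$.

We also fix symmetric sets $S\subset F_1\subset F_2\subset\cdots$ with union $\Sigma$, such that each $F_n\smallsetminus S$ is finite. If $S$ is finite, we let $F_n$ consist of the elements of $\Sigma$ of $S$-length at most $n$.

\subsection{The space associated to a system of isometries}\label{sec:space}

Let $F$ be a symmetric generating set, and let $K\subset\Tbar$ be a compact subtree that meets $fK$ for all $f\in F$. Consider the pairs $(g,x)$ with $g\in G$ and $x\in gK$. A \emph{chain} from $(g_0,x_0)$ to $(g_m,x_{m+1})$ consists of an $F$-path $g_0,\dots,g_m$ and points $x_0,\dots,x_{m+1}$ with $x_i,x_{i+1}\in g_iK$. Its length is $\sum_i d(x_i,x_{i+1})$. The infimum of the lengths of chains is a pseudo-metric.

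\begin{defn}
The space $T(K,F)$ is the associated metric space, with the action $u(g,x)=(ug,ux)$. The map $j:T(K,F)\to\Tbar$ is given by $j(g,x)=x$.
\end{defn}

The map $j$ is equivariant and $1$-Lipschitz, and it is isometric on each copy of $K$. For any subtree $K$ and any point $x$ we put
\[
L_K(x)=\{g\in G\mid x\in gK\}.
\]
If $g$ and $g'$ are joined by an $F$-path inside $L_K(x)$, then $(g,x)=(g',x)$ in $T(K,F)$.

\subsection{Generic points}

For each $h\in G$, the set $B\cap\Fix(h)$ is empty or a finite tree. A point of $T$ is \emph{generic} if its orbit contains no extremal point and no branch point of any of these trees, including $B$ itself. A tree reduced to one point counts as having an extremal point. All but countably many points of $T$ are generic. If $x\in B$ is generic, then every finite subset of its stabilizer $G_x$ fixes an arc of $B$ that has $x$ in its interior.

The following lemma will be used to estimate sets of values.

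\begin{lem}\label{lem:count}
Let $\varphi_i:A_i\to\R$ be countably many $1$-Lipschitz functions on Borel subsets of $B$. Let $m(x)$ be the number of distinct values among the $\varphi_i(x)$ that are defined. Then $|\bigcup_i\varphi_i(A_i)|\le\int_B m(x)\,dx$.
\end{lem}

\begin{proof}
Let $A_i'$ be the set of $x\in A_i$ such that $\varphi_i(x)$ differs from every defined $\varphi_k(x)$ with $k<i$. The sets $\varphi_i(A'_i)$ have the same union as the sets $\varphi_i(A_i)$, and $\sum_i|\varphi_i(A_i')|\le\sum_i|A_i'|=\int_B m$.
\end{proof}

\section{The defect of a system of isometries}\label{sec:defect}

\subsection{Definitions}

For $x\in T$ and $g,g'\in G$ we define
\[
\rho^n_x(g,g')=\inf\Big\{\max_i d(x,g_iB)\ \Big|\ g=g_0,\dots,g_m=g'\text{ is an $F_n$-path}\Big\}.
\]
We omit $n$ when it is fixed. The following properties are immediate.
\begin{itemize}
\item $\rho_x$ is symmetric, and $\rho_x(g,g'')\le\max(\rho_x(g,g'),\rho_x(g',g''))$.
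\item $\rho_{ux}(ug,ug')=\rho_x(g,g')$ for all $u\in G$.
\item $\rho^n_x(g,g')$ is $1$-Lipschitz in $x$ and non-increasing in $n$.
\item $\rho^n_x(g,g')=0$ if $g$ and $g'$ are joined by an $F_n$-path in $L_B(x)$.
\end{itemize}
In particular, for $x\in B$ and $r\ge0$ the set
\[
G_x(r)=\{h\in G_x\mid\rho_x(1,h)\le r\}
\]
is a subgroup of $G_x$.

\begin{defn}
We consider the sets of values
\begin{align*}
V_n&=\{\rho^n_x(1,g)\mid g\in\Sigma,\ x\in B\cap gB\},\\
J_n&=\{\rho^n_x(1,h)\mid x\in B\text{ generic},\ h\in G_x\}\subset V_n .
\end{align*}
The \emph{defect} of $F_n$ is $\delta_n=\sup V_n\in[0,\infty]$.
\end{defn}

The sequence $\delta_n$ is non-increasing.

\begin{rem}\label{rem:helly}
Suppose that all the translates $g_iB$ along an $F_n$-path meet $D(x,r)$. By Helly's property there are points $x_i\in g_{i-1}B\cap g_iB\cap D(x,r)$.
\end{rem}

\subsection{Intermediate values}

\begin{lem}\label{lem:interval}
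The set $V_n$ is an interval that contains $0$. Hence $\delta_n=|V_n|$.
\end{lem}

\begin{proof}
Clearly $0\in V_n$. Let $r>0$ with $r\notin V_n$. We show that $\rho_x(1,g)<r$ for all $g\in\Sigma$ and $x\in B\cap gB$, by induction on the $F_n$-length $m$ of $g$. If $m\le1$ the value is $0$.

Otherwise let $1=g_0,\dots,g_m=g$ be a shortest $F_n$-path. The subtree $\bigcup_{0<i<m}g_iB$ meets both $B$ and $gB$. By Helly's property there is a point $y\in B\cap g_iB\cap gB$ for some $0<i<m$. The induction hypothesis gives
\[
\rho_y(1,g)\le\max\big(\rho_y(1,g_i),\ \rho_{g_i\inv y}(1,g_i\inv g)\big)<r .
\]
The function $x\mapsto\rho_x(1,g)$ is continuous on the connected set $B\cap gB$ and omits the value $r$. It is therefore smaller than $r$ everywhere on that set.
\end{proof}

\subsection{The volume inequality}

Let $R$ be the equivalence relation on $B$ of lying in the same $G$-orbit. Let $R_n\subset R$ be the relation generated by the partial isometries $x\mapsto f\inv x$ from $B\cap fB$ to $B$, for $f\in F_n$. These relations are Borel and preserve the length measure. For a Borel subrelation $Q\subset R$ we set
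\[
\vol(Q)=\int_B\frac{dx}{\#[x]_Q}\,,\qquad\text{where }1/\infty=0 .
\]
By dominated convergence, $\vol$ is continuous along increasing unions. In particular $\vol(R_n)\to\vol(R)$.

\begin{lem}\label{lem:hyperfinite}
On an $R$-invariant Borel set of full measure, $R$ is an increasing union of Borel equivalence relations $Q_k$ with finite classes.
\end{lem}

\begin{proof}
Place the open edges of $B$ isometrically as disjoint intervals in $\R$. Each map $x\mapsto g\inv x$ from $B\cap gB$ to $B$ is then piecewise the restriction of an isometry of $\R$. These isometries generate a countable virtually abelian group. By the theorem of Connes, Feldman and Weiss \cite{cfw}, the orbit relation of a non-singular action of a countable amenable group is, off a null set, an increasing union of finite Borel equivalence relations. Intersect these relations with $R$.
\end{proof}

\begin{prop}\label{prop:volume}
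For every $n$ one has
\[
\delta_n\ \le\ \vol(R_n)-\vol(R)+|J_n| .
\]
\end{prop}

\begin{proof}
For $(x,y)\in R$ put $\bar\rho(x,y)=\inf\{\rho_x(1,g)\mid gy=x\}$. By the properties of $\rho$, this is an ultrametric pseudo-distance on each $R$-class, and it vanishes on $R_n$. Call a pair $(x,g)$ with $x\in B\cap gB$ \emph{tight} if $\rho_x(1,g)=\bar\rho(x,g\inv x)$. Let $W$ be the set of positive values $\rho_x(1,g)$ of tight pairs.

Suppose that $x$ is generic and that $(x,g)$ is not tight. Put $y=g\inv x$. There is $g'$ with $g'y=x$ and $\rho_x(1,g')<\rho_x(1,g)$. The ultrametric inequality gives
\[
\rho_x(1,g)=\rho_x(g',g)=\rho_y(1,g'^{-1}g).
\]
This number lies in $J_n$, since $g'^{-1}g$ fixes $y$. The non-generic points contribute only countably many values. By Lemma~\ref{lem:interval} we get $\delta_n\le|W|+|J_n|$, and it remains to bound $|W|$.

Let $Q_k$ be as in Lemma~\ref{lem:hyperfinite}, and let $W_k\subset W$ be the set of positive values of tight pairs with $(x,g\inv x)\in Q_k$. Since the functions $x\mapsto\rho_x(1,g)$ are Lipschitz, a null set of points contributes a null set of values. Thus $|W|=\lim_k|W_k|$.

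Fix $k$. For each $Q_k$-class $C$, and each positive value taken by a tight pair with $x,g\inv x\in C$, select one such pair. To make the choice Borel, take the first one with respect to an enumeration of $G$ and a Borel linear order on $B$. Let $A_g$ be the set of $x$ such that $(x,g)$ is selected, and let $m(x)$ be the number of $g$ with $x\in A_g$. As $Q_k$ preserves the measure,
\[
|W_k|\le\sum_g|A_g|=\int_B m(x)\,dx=\int_B\frac{1}{\#[x]_{Q_k}}\sum_{y\in[x]_{Q_k}}m(y)\ dx .
\]

The sum of $m$ over a class $C$ is at most the number of positive values of $\bar\rho$ on $C$. Let $c(C)$ be the number of $(Q_k\cap R_n)$-classes in $C$. The partition of $C$ into closed $\bar\rho$-balls of radius $r$ has at most $c(C)$ parts for $r=0$, and it becomes strictly coarser at each positive value of $\bar\rho$. So there are at most $c(C)-1$ such values. Since $c(C)=\sum_{y\in C}1/\#[y]_{Q_k\cap R_n}$, we obtain
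\[
|W_k|\le\int_B\frac{c([x]_{Q_k})-1}{\#[x]_{Q_k}}\,dx=\vol(Q_k\cap R_n)-\vol(Q_k).
\]
Letting $k\to\infty$ gives $|W|\le\vol(R_n)-\vol(R)$.
\end{proof}

\begin{cor}\label{cor:J}
If $|J_n|\to0$, then $\delta_n\to0$.\qed
\end{cor}

\section{Compact systems and vanishing defect}\label{sec:compact}

\subsection{Construction of a compact tree}\label{sec:construction}

\begin{prop}\label{prop:construct}
Assume that $\delta_n\to0$. Then there is a totally bounded subtree $U$ with $B\subset U\subset T$ such that, for every $x\in T$, any two elements of $L_U(x)$ are joined by an $S$-path in $L_U(x)$. If $K$ is the closure of $U$ in $\Tbar$, then $K$ is compact and $j:T(K,S)\to\Tbar$ is an isometric embedding whose image contains $T$.
\end{prop}

\begin{proof}
After passing to a subsequence we may assume that $\delta_n<2^{-n}$ for $n\ge1$. Put $F_0=S$. We construct finite subtrees $B=K_0\subset K_1\subset\cdots$ of $T$ with the following properties.
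\begin{enumerate}
\item[(a)] For $g\in F_n$ and $x\in B\cap gB$, there is an $S$-path from $1$ to $g$ in $L_{K_n}(x)$.
\item[(b)] For $y\in K_n$, there is an $S$-path in $L_{K_n}(y)$ from $1$ to an element of $L_B(y)$.
\item[(c)] For $n\ge1$, the tree $K_{n+1}$ lies in the $2^{-n}$-neighbourhood of $K_n$.
\end{enumerate}
Properties (a) and (b) are clear for $n=0$.

Assume that $K_n$ is given, with $n\ge1$. Let $g\in F_{n+1}\smallsetminus F_n$ and $x\in B\cap gB$. There are $r<2^{-n}$ and an $F_n$-path $1=g_0,\dots,g_m=g$ such that all $g_iB$ meet $D(x,r)$. Take points $x_i$ as in Remark~\ref{rem:helly}. By (a), the elements $g_{i-1}$ and $g_i$ are joined by an $S$-path in $L_{K_n}(x_i)$. Concatenating these paths gives an $S$-path $\gamma$ from $1$ to $g$ with
\[
d(x,uK_n)<2^{-n}\qquad\text{for all }u\in\gamma .
\]
The same inequalities hold, with the same $\gamma$, on a closed connected neighbourhood $A$ of $x$ in $B\cap gB$. For each of the finitely many $g$, cover $B\cap gB$ by finitely many such sets $A$. Let $K_{n+1}$ be the convex hull of $K_n$ and of all the finite trees $u\inv A$ with $u\in\gamma$. For $n=0$ we do the same with $A=B\cap gB$ and any $S$-path $\gamma$ from $1$ to $g$. Then (a) holds for $K_{n+1}$. So does (c), because a neighbourhood of a subtree is convex.

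Property (b) holds for $K_{n+1}$ at the points of $K_n$. It holds at the points of $u\inv A$, by following $u\inv\gamma$ backwards from $1$ to $u\inv$. Any other point $z$ of $K_{n+1}$ lies on a segment from one of these points $y$ to a point $b\in B$. Let $1=u_0,\dots,u_m$ be the path provided by (b) for $y$. The subtree $\bigcup_iu_iB$ contains $b$ and $y$, and hence $z$. Let $k$ be the first index with $z\in u_kB$. The set $\bigcup_{i<k}u_iB$ is connected, contains $b$ and avoids $z$. So for $i<k$ the point $z$ lies between $y$ and $u_iB$, and thus in $u_iK_{n+1}$. The path $u_0,\dots,u_k$ proves (b) at $z$.

By (c), the subtree $U=\bigcup_nK_n$ is totally bounded, so $K$ is compact. By (b), every element of $L_U(x)$ is joined in $L_U(x)$ to an element of $L_B(x)$. By (a), any two elements of $L_B(x)$ are joined in $L_U(x)$.

Finally let $x\in gU$ and $x'\in g'U$. Subdivide $[x,x']$ into finitely many segments, each contained in a translate of $B$. At $x$, at $x'$ and at each subdivision point, we can pass from one translate of $U$ to the next by a chain of length $0$. So $(g,x)$ and $(g',x')$ are at distance $d(x,x')$ in $T(K,S)$. By density $j$ is an isometric embedding. Its image contains $GB=T$.
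\end{proof}

\subsection{The criterion}

The next statement contains Theorem~\ref{thm:criterion}. Its item (2) is the analogue of the equality $T=T_{\mathcal K}^{\min}$ in \cite{chl}.

\begin{thm}\label{thm:equivalences}
If $S$ is finite, the following are equivalent:
\begin{enumerate}
\item[(1)] For some compact $K$, the map $j:T(K,S)\to\Tbar$ is an isometric embedding.
\item[(2)] For some compact $K$, the map $j$ sends an invariant subset of $T(K,S)$ isometrically onto $T$.
\item[(3)] $\delta_n\to0$.
\item[(4)] Condition $(*)$ holds.
\item[(5)] $|J_n|\to0$.
\end{enumerate}
These conditions do not depend on $S$ or $B$.
\end{thm}

\begin{proof}
\underline{(1) $\Rightarrow$ (2)}: The image $GK$ of $j$ is an invariant subtree of $\Tbar$. It contains every axis, and hence it contains $T$. Take $j\inv(T)$.

\smallskip\noindent
\underline{(2) $\Rightarrow$ (3)}: Let $\sigma:T\to T(K,S)$ be the equivariant isometric section of $j$, and let $\epsilon>0$. As $\sigma(B)$ is compact, there is a finite set $P\subset G$ such that every point of $\sigma(B)$ is within $\epsilon$ of the copy of $uK$ for some $u\in P$. Put $S'=S\cup P^{\pm1}\cup\{1\}$. Choose a finite subtree $B'\subset T$ that contains $B$, meets $sB'$ for all $s\in S'$, and has $K$ in its $\epsilon$-neighbourhood. Choose a finite set $P'\ni1$ with $B'\subset P'B$.

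Let $x\in B\cap gB$. The point $\sigma(x)$ is within $\epsilon$ of points $(u,y)$ and $(gu',y')$ with $u,u'\in P$. These two points are joined by a chain of length less than $3\epsilon$, and all points of this chain lie in $D(x,4\epsilon)$. Adding $1$ and $g$ at the two ends, we get an $S'$-path $1=g_0,\dots,g_m=g$ such that all $g_iB'$ meet $D(x,5\epsilon)$. By Helly's property there are points $x_i\in g_{i-1}B'\cap g_iB'\cap D(x,5\epsilon)$. Put $x_0=x_{m+1}=x$.

The segment $[x_i,x_{i+1}]$ lies in $D(x,5\epsilon)$ and is covered by the closed sets $g_ivB$ with $v\in P'$. Following these segments in turn, we obtain a path from $1$ to $g$ with steps in $\Sigma\cap P'^{-1}S'P'$, along which all translates of $B$ meet $D(x,5\epsilon)$. This set of steps is finite and does not depend on $x$ or $g$. It lies in $F_n$ for large $n$, and then $\delta_n\le5\epsilon$.

\smallskip\noindent
\underline{(3) $\Rightarrow$ (4)}: Take $F=F_n$ with $\delta_n<\epsilon$.

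\smallskip\noindent
\underline{(4) $\Rightarrow$ (5)}: An element that fixes a generic point of $B$ fixes an arc of $B$ around it. Hence $J_n\subset[0,\epsilon]$ as soon as $F_n$ contains the set $F$ given by $(*)$.

\smallskip\noindent
\underline{(5) $\Rightarrow$ (1)}: Apply Corollary~\ref{cor:J} and Proposition~\ref{prop:construct}.

\smallskip
Condition (1) does not involve $B$, and condition (4) does not involve $S$. Since one tree $B$ can be chosen to suit two given generating sets, the last assertion follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

By Corollary~\ref{cor:J} and Proposition~\ref{prop:construct}, Theorem~\ref{thm:main} follows once we show that $|J_n|\to0$ under each of the hypotheses (A) and (B).

Let $Z_n$ be the Borel set of generic points $x\in B$ such that $G_x$ is not generated by $G_x\cap F_n$. A generic point outside $Z_n$ contributes only the value $0$ to $J_n$. Note that $G_x\subset\Sigma$ for $x\in B$. So if all generic points have finitely generated stabilizers, the sets $Z_n$ decrease to the empty set, and $|Z_n|\to0$.

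\subsection{Almost stable arcs}\label{sec:A}

\begin{prop}\label{prop:A}
Under hypothesis (A) one has $|J_n|\to0$.
\end{prop}

\begin{proof}
Write $B$ as a finite union of almost stable arcs $I$ with $G(I)$ finitely generated. Let $M$ bound all the indices $[G(I'):G(I)]$ for subarcs $I'$ of these arcs. For generic $x\in I$, the group $G_x$ is an increasing union of groups $G(I')$. Hence $[G_x:G(I)]\le M$, and $G_x$ is finitely generated.

For large $n$ the set $F_n$ contains generators of each $G(I)$, so that $G(I)\subset G_x(0)$. Distinct values $r$ of $\rho_x(1,\cdot)$ on $G_x$ give distinct nested subgroups $G_x(r)$. There are therefore at most $M$ positive values. Lemma~\ref{lem:count} gives $|J_n|\le M|Z_n|$, which tends to $0$.
\end{proof}

\subsection{The approximating trees}

From now on we assume (B), with $S$ finite. We use the following standard facts on relatively hyperbolic groups (see \cite{osin} and \cite[\S3]{gle}), in the case of virtually polycyclic peripheral subgroups.
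\begin{itemize}
\item $G$ is finitely presented, and its finite subgroups have order at most some constant $M$.
\item Every infinite subgroup without non-abelian free subgroups lies in a unique maximal such subgroup $E$, which we call \emph{maximal elementary}. The group $E$ is its own normalizer. It is virtually cyclic or conjugate to one of the finitely many peripheral subgroups.
\end{itemize}
Each such $E$ is virtually polycyclic. So all its subgroups are finitely generated, and any action of $E$ on an $\R$-tree has a fixed point or an invariant line.

Since the action is small, the stabilizer of a generic point $x$ contains no non-abelian free group. It is thus finite or contained in a unique maximal elementary subgroup $E(x)$. In both cases it is finitely generated, and so $|Z_n|\to0$.

Put $T_n=T(B,F_n)$.

\begin{lem}\label{lem:tree}
For large $n$ the space $T_n$ is an $\R$-tree. If $x\in gB\cap g'B$, then the points $p=(g,x)$ and $q=(g',x)$ of $T_n$ satisfy
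\[
\rho^n_x(g,g')=\rho(p,q):=\max_{z\in[p,q]}d(x,jz).
\]
\end{lem}

\begin{proof}
Let $n$ be at least the length of every relator in a finite presentation over $S$. Let $\Gamma$ be the Cayley graph of $G$ with one edge from $g$ to $gf$ for each $g\in G$ and $f\in F_n$. Consider an $S$-path $g_0,\dots,g_m$ with $2\le m\le n$ and $g_0B\cap g_mB\neq\emptyset$. As in Lemma~\ref{lem:interval}, there is $0<i<m$ such that $g_iB$ meets both $g_0B$ and $g_mB$. By induction, the path is homotopic across circuits of length at most $3$ to the edge from $g_0$ to $g_m$. Apply this to shortest words for the elements of $F_n$, and to the relators. It follows that $\pi_1\Gamma$ is normally generated by the circuits of length at most $3$.

Form the foliated band complex $X$ with a copy of $gB$ over each vertex $g$ of $\Gamma$, and a band $(gB\cap gfB)\times[0,1]$ over each edge. It is a regular cover of a finite band complex, and it is homotopy equivalent to $\Gamma$. By Helly's property, each circuit of length at most $3$ lifts to a loop in a leaf. Levitt and Paulin \cite[Proposition~1.7]{lp} show that if $\pi_1X$ is generated by free homotopy classes of loops contained in leaves, then the leaf space of $X$ made Hausdorff is an $\R$-tree. This space is $T_n$.

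Suppose that all translates of $B$ along an $F_n$-path from $g$ to $g'$ meet $D(x,r)$. Remark~\ref{rem:helly} gives a continuous path from $p$ to $q$ in $j\inv(D(x,r))$, and this path contains $[p,q]$. Hence $\rho(p,q)\le\rho^n_x(g,g')$. Conversely, a chain from $p$ to $q$ of length less than $d(p,q)+\epsilon$ stays within $\epsilon$ of $[p,q]$. Hence $\rho_x^n(g,g')\le\rho(p,q)+\epsilon$.
\end{proof}

\subsection{Points with infinite stabilizer}

For a maximal elementary subgroup $E$, let $Y_E\subset T$ and $Y'_E\subset T_n$ be the sets of points whose stabilizer in $E$ is infinite. Then $j(Y'_E)\subset Y_E$. We only consider those $E$ for which $Y_E\ne\emptyset$.

If $E$ is elliptic in $T$, let $\ell_E$ be a point fixed by $E$. Since $E$ is its own normalizer, these points can be chosen equivariantly. Otherwise we call $E$ \emph{axial}, and we let $\ell_E$ be its unique invariant line. An axial $E$ contains both a hyperbolic element and an infinite elliptic subgroup, so it is not virtually cyclic. Hence there are only finitely many conjugacy classes of axial subgroups.

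If a subgroup of $E$ fixes a point $y$, then a subgroup of index at most $2$ in it fixes both $\ell_E$ and the segment from $y$ to $\ell_E$ pointwise. Therefore $Y_E$ is a subtree that contains $\ell_E$. For the same reason $Y'_E$ is convex.

An arc of $Y_E$ is \emph{radial} if the distance to $\ell_E$ is injective on it.

\begin{lem}\label{lem:radial}
There is a sequence $\alpha_n\to0$ with the following property. Any radial arc, for any $E$, whose interior points all have at least two preimages in $T_n$ has length at most $\alpha_n$.
\end{lem}

\begin{proof}
Let $y$ and $gy$ be generic points of $Y_E$. Then $E=E(gy)=gE(y)g\inv=gEg\inv$. So $g\in E$, and $y$ and $gy$ are at the same distance from $\ell_E$. Thus the generic points of a radial arc $I$ lie in distinct orbits. It follows that
\[
\int_I\#(Gy\cap B)\,dy=|B\cap GI|\le|B| ,
\]
and so almost every point of $I$ has an orbit that meets $B$ in a finite set.

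Let $P$ be the set of generic points of $B$ that lie in some $Y_E\smallsetminus\ell_E$. This set is covered by countably many radial arcs, because $Y_E$ is the union of the finite trees $\Fix(h)\cap gB$, where $h\in E$ has infinite order and $g\in G$. Hence for almost every $x\in P$ the set $L_B(x)$ is a finite union of cosets $G_xg_i$, with $g_i\in\Sigma$. Once $F_n$ contains the $g_i$ and generators of $G_x$, any two elements of $L_B(x)$ are joined by an $F_n$-path in $L_B(x)$. Then $x$ has a single preimage in $T_n$. So the measure $\alpha_n$ of the set of $x\in P$ with at least two preimages tends to $0$.

Given an arc as in the statement, cut it into finitely many pieces and translate each piece into $B$. Up to a countable set, the translated pieces are disjoint and lie in the set of measure $\alpha_n$ just considered.
\end{proof}

Now let $E$ be axial, let $e\in E$ be hyperbolic in $T$, and let $x\in B\cap\ell_E$. (Up to conjugating $E$, such a point exists.) The arc $[x,ex]$ is covered by finitely many translates of $B$. So for large $n$ the points $(1,x)$ and $e(1,x)$ of $T_n$ are at distance $d(x,ex)$. As $j$ is $1$-Lipschitz, $e$ then has the same translation length in $T_n$ as in $T$, and $(1,x)$ lies on its axis. This axis is the $E$-invariant line $\ell'_E\subset T_n$, and $j$ maps it isometrically onto $\ell_E$. Since there are finitely many conjugacy classes of axial subgroups, we may take $n$ so large that $j:\ell_E'\to\ell_E$ is an isometry for all of them. Note that $\ell_E'\subset Y_E'$.

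For $t\in\ell_E$, let $\tilde t$ be its preimage in $\ell'_E$. For any $p\in T_n$ with $jp=t$, put
\[
b_E(p)=\rho(p,\tilde t\,).
\]

\begin{lem}\label{lem:axial}
Let $\beta_n$ be the measure of the set of all values $b_E(p)$, where $E$ is axial and $jp$ is a generic point of $\ell_E$. Then $\beta_n\to0$.
\end{lem}

\begin{proof}
By equivariance it suffices to consider $p=(1,x)$ with $x\in B\cap\ell_E$. The function $x\mapsto b_E(1,x)$ is $1$-Lipschitz on $B\cap\ell_E$. Indeed, the segment from $(1,x')$ to $\tilde x'$ lies in the union of the segment from $(1,x)$ to $\tilde x$ and of two segments which $j$ maps onto $[x,x']$.

A generic $x$ lies on at most one line $\ell_E$, namely for $E=E(x)$. We have just seen that $(1,x)\in\ell_E'$ for large $n$, and then $b_E(1,x)=0$. The claim follows from Lemma~\ref{lem:count} and dominated convergence.
\end{proof}

Put $\eta_n=\max(\alpha_n,\beta_n)$.

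\begin{lem}\label{lem:jump}
Let $n$ be large, let $x\in B$ be generic, and let $h\in G_x$ and $r=\rho^n_x(1,h)$. If $G_x(r')$ is infinite for some $r'<r$, then $r\le5\eta_n$.
\end{lem}

\begin{proof}
Put $E=E(x)$ and $p=(1,x)\in T_n$. Let $C$ be the component of $j\inv(D(x,r'))$ that contains $p$. By Lemma~\ref{lem:tree}, $C$ is invariant under $H=G_x(r')$ and disjoint from $hC$.

The group $H$ contains no element that is hyperbolic in $T_n$. Otherwise the axis of that element would lie in $C$, and it would be the $E$-invariant line, so it would also lie in $hC$. As $H$ is finitely generated, it fixes a point of $T_n$, and hence a point of the closed subtree $C$. So $Y'_E$ meets $C$, and it also meets $hC$.

Let $z_0\in[p,hp]$ be a point with $d(x,jz_0)=r$. It lies in the subtree $C\cup Y'_E\cup hC$ but not in $C\cup hC$. So $y_0=jz_0$ belongs to $Y_E$, and $[x,y_0]\subset Y_E$. Each interior point of $[x,y_0]$ has a preimage in $[p,z_0)$ and another in $(z_0,hp]$.

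If $[x,y_0]$ meets $\ell_E$ in at most one point, it is the union of at most two radial arcs, and Lemma~\ref{lem:radial} gives $r\le2\eta_n$. Otherwise $E$ is axial, and $[x,y_0]$ contains the segment from $x$ to $\ell_E$. The same lemma gives
\[
d(x,\ell_E)\le\eta_n .
\]

In this second case let $\pi$ be the projection of $p$ to $\ell'_E$. Choose $z\in[p,\pi]$ such that $y=jz$ is as far from $x$ as possible. We have $[p,hp]\subset[p,\pi]\cup[\pi,h\pi]\cup h[\pi,p]$. The map $j$ is isometric on the middle segment, and $h$ fixes $x$. Hence
\[
r\le d(x,y).
\]
In particular $z\notin C$. Since $[p,\pi]\subset C\cup Y'_E$, it follows that $y\in Y_E$.

Consider the interior points of the segment from $y$ to $\ell_E$ that are not on the segment from $x$ to $\ell_E$. Each of them separates $y$ from both $x$ and $j\pi$. It therefore has preimages on both sides of $z$ in $[p,\pi]$. Lemma~\ref{lem:radial} gives
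\[
d(y,\ell_E)\le d(x,\ell_E)+\eta_n\le2\eta_n .
\]

It remains to bound the length of $I=[x,y]\cap\ell_E$. For $t\in I\smallsetminus\{y\}$, let $p_t$ be the last point of $[p,z]$ with image $t$. For $q\in(p_t,z]$, the point $jq$ lies in the component of $T\smallsetminus\{t\}$ that contains $y$. Therefore
\[
d(t,jq)=d(x,jq)-d(x,t)\le d(t,y).
\]
Moreover $[p_t,\tilde t\,]=[p_t,z]\cup[z,\pi]\cup[\pi,\tilde t\,]$, and $j$ is isometric on the last segment. We conclude that
\[
b_E(p_t)=\max_{q\in[z,\pi]}d(t,jq).
\]
Identify $\ell_E$ with $\R$. For each $w\in T$, the function $t\mapsto d(t,w)$ has the form $|t-t_w|+c_w$. Hence $b_E(p_t)=\max(t+c_1,c_2-t)$ for constants $c_1,c_2$. The values of this function at the generic points of $I\smallsetminus\{y\}$ form a set of measure at least $|I|/2$. So $|I|\le2\beta_n$, and
\[
r\le d(x,y)\le d(x,\ell_E)+|I|+d(y,\ell_E)\le5\eta_n .\qedhere
\]
\end{proof}

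\begin{prop}\label{prop:B}
Under hypothesis (B) one has $|J_n|\to0$.
\end{prop}

\begin{proof}
Let $x\in B$ be generic, and let $r_1<\dots<r_k$ be values of $\rho^n_x(1,\cdot)$ on $G_x$ that exceed $5\eta_n$. By Lemma~\ref{lem:jump}, the groups $G_x(r_1)\subsetneq\dots\subsetneq G_x(r_{k-1})$ are finite. Hence $k\le M+1$. If $x\notin Z_n$, there are no such values at all. Lemma~\ref{lem:count} gives
\[
|J_n|\le5\eta_n+(M+1)|Z_n| ,
\]
and the right hand side tends to $0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications to free groups and relative actions}\label{sec:applications}

\subsection{The heart of an $\FN$-tree}

Let $G=\FN$ with $N\geq 2$, let $S=\CA^{\pm1}$, and assume that $T$ is compactly geometric. We use two facts from \cite[Theorem~3.2 and Lemma~3.8]{chl}. First, $T(K,S)$ is an $\R$-tree. Second, for any reduced product $u\cdot v$, every segment of $T(K,S)$ from the copy of $K$ to the copy of $uvK$ meets the copy of $uK$. We turn the second fact into a definition.

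\begin{defn}
A compact subtree $C\subset\Tbar$ is \emph{separating} if, for every reduced product $u\cdot v$, every segment from $C$ to $uvC$ meets $uC$.
\end{defn}

\begin{lem}\label{lem:necessary}
If $j$ maps $T(K,S)^{\min}$ isometrically onto $T$, then $K$ contains a separating subtree.
\end{lem}

\begin{proof}
The minimal subtree meets some translate of the copy of $K$, and hence it meets that copy itself. Let $C_0\subset K$ be the image of the intersection under $j$. By the second fact above, every segment from $C_0$ to $uvC_0$ meets $uC_0$. This property passes to the compact closure of $C_0$.
\end{proof}

\begin{lem}\label{lem:smallest}
There is a smallest separating subtree $K_\CA$.
\end{lem}

\begin{proof}
Separating subtrees exist by Lemma~\ref{lem:necessary}. Suppose that two of them, $C$ and $C'$, are disjoint. Let $\Delta$ be the convex hull of their union, and let $m$ be an interior point of the segment that joins them. Let $O$ be the component of $\Tbar\smallsetminus\{m\}$ that contains $C$. Both $O$ and its complement are convex.

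Orbits are unbounded, and any non-trivial reduced word can be made to begin with a prescribed letter by adding two letters on the left. So there are $g_1,g_2,g_3$ with distinct first letters such that each $g_i\Delta$ is disjoint from $\Delta$. Two of these translates, $g_i\Delta$ and $g_k\Delta$, lie both in $O$ or both in its complement. In the first case a segment from $g_iC'$ to $g_kC'$ misses $C'$. In the second case a segment from $g_iC$ to $g_kC$ misses $C$. Either case is a contradiction, since the product $g_i\inv\cdot g_k$ is reduced.

By Helly's property, the intersection $K_\CA$ of all separating subtrees is non-empty. A segment from $K_\CA$ to $uvK_\CA$ meets $uC$ for every separating $C$. By Helly's property again, it meets $uK_\CA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
If $j$ maps $T(K,S)^{\min}$ isometrically onto $T$, then $K_\CA\subset K$ by the two lemmas.

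Conversely, assume that $K_\CA\subset K$, and fix $x\in K_\CA$. Let $g$ be a reduced word with prefixes $1=g_0,\dots,g_m=g$. Since $K_\CA$ is separating, we can choose successively
\[
x_0=x,\qquad x_i\in[x_{i-1},gx]\cap g_iK_\CA,\qquad x_m=gx .
\]
By Helly's property, $[x_{i-1},x_i]$ meets $g_{i-1}K\cap g_iK$. This gives a chain of length $d(x,gx)$ from $(1,x)$ to $(g,gx)$. So $j$ is isometric on the orbit of $(1,x)$. Any two points in the convex hull of this orbit lie on a segment between two orbit points, and $j$ is $1$-Lipschitz. Hence $j$ is isometric on the hull. The hull contains $T(K,S)^{\min}$, which is therefore mapped isometrically onto the union $T$ of the axes in $\Tbar$.

Finally, suppose that $K_\CA\cap aK_\CA=\emptyset$ for some $a\in\CA$. Let $m$ be the midpoint of the segment that joins these two trees, and let $2\lambda$ be its length. If $g$ does not begin with $a$, every segment from $gK_\CA$ to $aK_\CA$ meets $K_\CA$. If $g$ begins with $a$, every segment from $gK_\CA$ to $K_\CA$ meets $aK_\CA$. In both cases $d(gK_\CA,m)\ge\lambda$. So the orbits are not dense.
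\end{proof}

\subsection{Relative actions}

\begin{cor}\label{cor:relative}
Let a countable group $G$ act minimally on an $\R$-tree $T$ which satisfies (A). Let $S$ be a symmetric generating set which is the union of a finite set and of finitely many subgroups, each fixing a point of $T$. Then there is a compact subtree $K\subset\Tbar$ such that $j:T(K,S)\to\Tbar$ is an isometric embedding whose image contains $T$.
\end{cor}

\begin{proof}
Choose a finite subtree $B$ that contains a fixed point of each of the subgroups and meets its translates under the finite set. Then $S\subset\Sigma$. Proposition~\ref{prop:A}, Corollary~\ref{cor:J} and Proposition~\ref{prop:construct} do not use that $S$ is finite.
\end{proof}

Very small trees with dense orbits for a free product have trivial arc stabilizers. So the trees of \cite{gh} are a special case.

\subsection{Examples}

\begin{rem}\label{rem:sharp}
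Let a finitely generated group $G$ act on $\R$ by translations through an epimorphism $\chi:G\to\Z$, and take $B=[0,L]$. Suppose that $(*)$ holds, and apply it with $\epsilon=1$. Every element of $\ker\chi$ is then joined to $1$ by an $F^{\pm1}$-path in the set $\{g\mid|\chi(g)|\le L+1\}$. The component of $1$ in this set is a connected, locally finite graph on which $\ker\chi$ acts freely with finite quotient. Hence $\ker\chi$ is finitely generated. This argument is familiar from \cite{bns}.

Thus the action given by $\mathbb F_2\to\Z$ is not compactly geometric, although every arc is stable. So finite generation cannot be dropped from (A), nor smallness from (B). The action given by $BS(1,2)\to\Z$, with kernel $\Z[1/2]$, is not compactly geometric either. So (B) does not extend to all small actions of finitely presented groups.
\end{rem}

\begin{rem}
Hypothesis (B) does not imply (A), even for $\mathbb F_2=\langle a,b\rangle$. Start from the Bass--Serre tree of $\langle a\rangle*\langle b\rangle$, with an edge $[0,1]$ whose origin is fixed by $a$. For each $k\ge1$, identify $[0,1-2^{-k}]$ equivariantly with its image under $a^{2^k}$. Arc stabilizers of the resulting tree are cyclic. An arc $[t,1]$ has trivial stabilizer but contains subarcs with infinite stabilizer, so (A) fails. This tree is not very small and does not have dense orbits, but Theorem~\ref{thm:free} applies to it.
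\end{rem}

\begin{rem}
Theorem~\ref{thm:free} has no literal analogue for general groups. Let $\Z^2$ act freely on $\R$ by translations. Theorem~\ref{thm:main} provides an interval $K$. Every translate of $K$ by a real number works equally well, and these intervals have no common point.
\end{rem}

\end{document}
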